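\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{A simple proof of the fourth moment formula \\ for $\Delta(x)$ in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta(x)$ be the error term in the Dirichlet divisor problem. Tanigawa and Zhai found an asymptotic formula for the fourth moment of $\Delta(x+U)-\Delta(x)$ over $[T,T+H]$. We give a short proof of it in the full range of $U$ and $H$, with no loss in the error terms. The only results quoted are the truncated Voronoi formula and the bound $d(n)\ll n^\eps$. In particular, the Robert--Sargos theorem is not needed.
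\end{abstract}

\section{Introduction}

Write $d(n)$ for the number of divisors of $n$ and $\gamma$ for Euler's constant, and put
$$
\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1).
$$
The fourth moment of $\Delta(x)$ was first evaluated by Tsang \cite{Ts}. His error term was reduced by Ivi\'c and Sargos \cite{IS} and by Zhai \cite{Z}. Later work is described in the survey \cite{Zs}.

The study of moments of $\Delta(x+U)-\Delta(x)$ goes back to Jutila \cite{J}, who evaluated the mean square and conjectured that
$$
\int_2^T(\Delta(x+U)-\Delta(x))^4dx\ll T^{1+\eps}U^2\qquad(1\ll U\ll T^{1/2}).
$$
Ivi\'c \cite{I2} confirmed this for $U\gg T^{3/8}$. Tanigawa and Zhai \cite{TZ} then obtained an asymptotic formula for $U\gg T^{3/7}$, with the integral taken over $[T,T+H]$. For shifts of size $T^{1/2-o(1)}$, Lester and Yesha \cite{LY} later proved a Gaussian limit law.

The proof in \cite{TZ} is the only one known to us. It rests on the theorem of Robert and Sargos \cite{RS} that the inequality
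\begin{equation}\label{ineq}
|\sqrt{n_1}+\sqrt{n_2}-\sqrt{n_3}-\sqrt{n_4}|\le\delta,\qquad N<n_j\le 2N,
\end{equation}
has $O(N^\eps(N^2+\delta N^{7/2}))$ solutions. It also uses an extension of that theorem to variables of unequal size, a lower bound for non-zero sums of four square roots, several special sums and a family of trigonometric identities. Our purpose is to give a shorter, elementary proof. There are three changes.

\begin{enumerate}
\item When the function is split into a short sum $S$ and a remainder $R$, we evaluate the mean of $S^3R$ instead of bounding it. The error is then essentially quadratic in $R$. So $S$ may be shorter than in \cite{TZ}, and a weaker bound for $R$ is enough.
\item As a result, all the spacing theorems can be replaced by one elementary count, Lemma \ref{near}.
\item We turn the difference of two Voronoi terms into a product before taking the fourth power. The main term then appears at once.
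\end{enumerate}

Several ingredients are borrowed. Expanding the fourth power of the Voronoi sum and sorting the exact solutions by square-free part is the method of \cite{Ts,TZ}. We divide the remainder into two ranges as in \cite[\S6.2]{TZ}. Cross terms with a remainder were evaluated directly, for the third moment, in \cite[\S3]{IS}. The product form is used in \cite{LY} for a constant shift of $\sqrt x$. The closest relatives of Lemma \ref{near} are Lemmas 5 and 6 of \cite{IS}, which give the bound $N^\eps\min(N^{5/2}+\delta N^{7/2},\,N^2+\delta N^{11/2})$ for \eqref{ineq}. Their proofs also use repeated squaring, differencing along a parabola and the divisor bound.

\medskip
\noindent{\bf Notation.} We write $e(t)=e^{2\pi it}$. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\eps$ and on the constants in the hypotheses. We put
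$$
\A_N=\{\pm\sqrt n:\ n\in\mathbb Z,\ 1\le n\le N\}.
$$
For a quadruple $(\alpha_1,\dots,\alpha_4)\in\A_N^4$ we write $n_j=\alpha_j^2$ and $\eta=\alpha_1+\dots+\alpha_4$.

\section{Main result}

\begin{thm}[Tanigawa and Zhai]\label{main}
Fix $c>0$. Let $T$ be large, assume that
\begin{equation}\label{hyp}
T^{3/7}\ll U\ll T^{1/2},\qquad 0<H\le T,\qquad H^8U^{21}\gg T^{17},
\end{equation}
and put
$$
y=c(T/U)^{1/4},\qquad \mathcal E=T^{17/8}U^{-5/8}+HT^{3/16}U^{25/16}.
$$
Then
\begin{align}\label{first}
&\int_T^{T+H}(\Delta(x+U)-\Delta(x))^4dx\\
&=\frac{3}{2\pi^4}\!\!\sum_{\substack{n_j\le y\\ \sqrt{n_1}+\sqrt{n_2}=\sqrt{n_3}+\sqrt{n_4}}}\!\!
\frac{d(n_1)\cdots d(n_4)}{(n_1\cdots n_4)^{3/4}}
\int_T^{T+H}x\prod_{j=1}^4\sin\frac{\pi U\sqrt{n_j}}{\sqrt x}\,dx+O(T^\eps\mathcal E),\nonumber
\end{align}
and also
\begin{align}\label{second}
\int_T^{T+H}(\Delta(x+U)-\Delta(x))^4dx
&=\frac3{\pi^4}\int_T^{T+H}x\Bigl(\sum_{n\le y}\frac{d^2(n)}{n^{3/2}}\sin^2\frac{\pi U\sqrt n}{\sqrt x}\Bigr)^2dx\\
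&\quad+O\bigl(T^\eps\mathcal E+T^\eps HU^2(T/U^2)^{-1/2}\bigr).\nonumber
\end{align}
\end{thm}

\noindent{\bf Remark 1.} This contains Theorem 1 of \cite{TZ}, where $c$ is small and both formulas have the further error term $H^{1/4}T^{15/16+\eps}U^{21/16}$. The square on the sine in \eqref{second} is missing from formula (2.3) of the arXiv version of \cite{TZ}. That is a misprint, as formula (6.11) there shows.

\smallskip
\noindent{\bf Remark 2.} An analogue for the mean square of the zeta function is proved in \cite{TZ} by a further argument with Atkinson's formula. We do not treat it here.

\section{Preliminary lemmas}

\begin{lem}\label{vor}
Put
$$
V_N(x)=\frac1{\pi\sqrt2}\sum_{n\le N}\frac{d(n)}{n^{3/4}}\cos\Bigl(4\pi\sqrt{nx}-\frac\pi4\Bigr).
$$
Then $x^{-1/4}\Delta(x)=V_N(x)+O(x^{1/4+\eps}N^{-1/2})$ for $1\le N\le x$.
\end{lem}

\begin{proof}
For this classical form of Voronoi's formula, see \cite[(3.17)]{I}.
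\end{proof}

\begin{lem}\label{mean}
Let $0<H\le T$, $0\le\xi\le T$ and $L=HT^{-1/2}$. For finitely many real $\lambda_j$ and complex $c_j$,
$$
\int_T^{T+H}\Bigl|\sum_jc_je(2\lambda_j\sqrt{x+\xi})\Bigr|^2dx\ll H\sum_{|\lambda_j-\lambda_k|\le1/L}|c_jc_k|.
$$
\end{lem}

\begin{proof}
We use the usual Fej\'er majorant. The variable $\tau=2\sqrt{x+\xi}$ stays in an interval $|\tau-\tau_0|\le L/2$, and $dx\ll T^{1/2}d\tau$. The function $K(\tau)=(\sin(\pi\tau/L)/(\pi\tau/L))^2$ is $\gg1$ for $|\tau|\le L/2$, and its Fourier transform is $L\max(0,1-L|\lambda|)$. Insert $K(\tau-\tau_0)$, integrate over the whole line and expand the square.
\end{proof}

\begin{lem}\label{near}
Let $N\ge4$, and let $Q(N,\delta)$ be the number of quadruples in $\A_N^4$ with $0<|\eta|\le\delta$. Then
\begin{align}
Q(N,\delta)&\ll\delta N^{9/2+\eps}&&(\delta>0),\label{Q1}\\
Q(N,\delta)&\ll\delta^{1/2}N^{13/4+\eps}&&(0<\delta\le N^{-1/2}).\label{Q2}
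\end{align}
\end{lem}

\begin{proof}
Since $Q(N,\delta)\le16N^4$, we may assume that $\delta\le N^{-1/2}\le1/2$. Suppose $|\alpha_1|$ is the largest of the $|\alpha_j|$. The three numbers $\alpha_1+\alpha_j$ $(j=2,3,4)$ add up to $2\alpha_1+\eta$, so one of them has modulus at least $|\alpha_1|/3$. By symmetry,
$$
Q(N,\delta)\ll\sum_{\alpha_1,\alpha_2\in\A_N}r(\alpha_1+\alpha_2),
$$
where $r(s)$ counts the pairs $(\alpha,\beta)\in\A_N^2$ with
\begin{equation}\label{pairs}
0<|s+\alpha+\beta|\le\delta,\qquad|\alpha|,|\beta|\le3|s|.
\end{equation}
We shall prove that
\begin{equation}\label{rsq}
\sum_{\alpha_1,\alpha_2\in\A_N}r(\alpha_1+\alpha_2)^2\ll\delta N^{9/2+\eps}.
\end{equation}
Then \eqref{Q1} follows from $r\le r^2$, and \eqref{Q2} from Cauchy's inequality.

\smallskip
{\bf Step 1.} Fix $\alpha_1,\alpha_2$ and put $s=\alpha_1+\alpha_2$. Let $\theta=320\delta N^{3/2}$, and let $J(s)$ be the number of $(m,k)\in\mathbb Z^2$ with
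\begin{equation}\label{J}
0<|m-ks^2|\le\theta,\qquad|k|\le20N.
\end{equation}
We claim that $r(s)^2\ll N^\eps J(s)$. We may assume that $r(s)\ge1$, and hence that $|s|\ge1/3$.

To a pair satisfying \eqref{pairs} attach the integers $u=\alpha^2-\beta^2$, $v=\alpha^2+\beta^2$ and the number
$$
P=\prod_{\pm,\pm}(s\pm\alpha\pm\beta)=u^2-2vs^2+s^4.
$$
With $\eta=s+\alpha+\beta$, the four factors are $\eta$, $\eta-2\alpha$, $\eta-2\beta$ and $2s-\eta$. None vanishes, because $0<|\eta|\le1/2$. Thus $0<|P|\le64\delta N^{3/2}$. The same product formed with $(\alpha_1,\alpha_2)$ is zero. If $u_0,v_0$ are the integers attached to $(\alpha_1,\alpha_2)$, subtraction gives
$$
P=m-ks^2,\qquad m=u^2-u_0^2,\quad k=2(v-v_0),\quad|k|\le4N.
$$
Let $(m^*,k^*)$ come from a pair with $|P|$ maximal. If $(m,k)$ and $(m',k')$ come from any two pairs, then $(m-m'+3m^*,\,k-k'+3k^*)$ satisfies \eqref{J}. Therefore $J(s)\ge1$, and the difference $m-m'=u^2-u'^2$ takes at most $J(s)$ values. By the divisor bound, each non-zero value arises from $O(N^\eps)$ choices of $(u,u')$.

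Moreover, each $u$ belongs to $O(1)$ pairs. Indeed $u=(\alpha-\beta)(\eta-s)$ and $|\alpha-\beta|\le6|s|$, so
$$
\alpha-\beta=-u/s+O(\delta),\qquad\alpha+\beta=-s+O(\delta),
$$
while distinct elements of $\A_N$ differ by at least $\frac12N^{-1/2}\ge\delta/2$. Separating the case $u'=\pm u$, we find $r(s)^2\ll r(s)+N^\eps J(s)$. Since $J(s)\ge1$, the claim follows.

\smallskip
{\bf Step 2.} We have $s^2=n_1+n_2\pm\sqrt\ell$ with $\ell=4n_1n_2$, and each $\ell$ arises from $O(N^\eps)$ choices of $(\alpha_1,\alpha_2)$. So the sum in \eqref{rsq} is $\ll N^\eps W$, where $W$ counts the integer triples $(j,k,\ell)$ with
$$
0<|j-k\sqrt\ell|\le\theta,\qquad|k|\le20N,\qquad1\le\ell\le4N^2.
$$
It remains to show that $W\ll\theta N^{3+\eps}$. This is trivial if $\theta\ge1$. If $\theta<1$, then $k\ne0$, and by symmetry we may take $k>0$. Then $0<j\le3kN$, and the integer $h=j^2-k^2\ell$ satisfies
$$
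0<|h|\le5\theta kN,\qquad j^2\equiv h\pmod{k^2}.
$$

We recall the standard fact that $j^2\equiv h\pmod q$ has at most $d(q)\gcd(2h,q)$ roots modulo $q$. To see it, fix a root $j_0$. For any root $j$ we can write $q=q_1q_2$ with $q_1\mid j-j_0$ and $q_2\mid j+j_0$. These conditions leave $\gcd(q_1,q_2)$ classes modulo $q$. This number divides $2j_0$ and $q$, and hence divides $2h$.

Each class modulo $k^2$ contains $O(N/k)$ of our $j$, and $(j,k,h)$ determines $\ell$. Using $\sum_{1\le h\le X}\gcd(h,q)\le Xd(q)$, we obtain
$$
W\ll\sum_{1\le k\le20N}\frac Nk\,d(k^2)\sum_{1\le h\le5\theta kN}\gcd(h,k^2)\ll\theta N^{3+\eps}.
$$
This proves \eqref{rsq}.
\end{proof}

\section{Estimates of sums over exact solutions}

Call a quadruple with $\eta=0$ an \emph{exact solution}. We say it is of \emph{type I} if it splits into two pairs, each with sum zero. It is of \emph{type II} if $\alpha_j=m_j\sqrt q$ for all $j$, with integers $m_j$ and a single square-free $q$.

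\begin{lem}\label{types}
Every exact solution is of type I or type II. There are $O(N^2)$ exact solutions in $\A_N^4$.
\end{lem}

\begin{proof}
The first assertion is a case of Besicovitch's theorem \cite{Be}, but a direct proof is short. Squaring $\alpha_1+\alpha_2=-\alpha_3-\alpha_4$ shows that $\alpha_1\alpha_2-\alpha_3\alpha_4$ is rational. If it is zero, then $\{\alpha_1,\alpha_2\}$ and $\{-\alpha_3,-\alpha_4\}$ have the same sum and product, and the solution is of type I. Otherwise
$$
\alpha_1\alpha_2+\alpha_3\alpha_4=\frac{n_1n_2-n_3n_4}{\alpha_1\alpha_2-\alpha_3\alpha_4}
$$
is rational too, and hence so is $\alpha_1\alpha_2$. By symmetry, a solution not of type I has every $\alpha_1\alpha_j$ rational, so it is of type II. The two types number $O(N^2)$ and $O(\sum_q(N/q)^{3/2})$ respectively.
\end{proof}

\begin{lem}\label{sums}
Let $z,w\gg1$, $T\ge2$ and $g(\alpha)=\min(|\alpha|^{-3/2},z^{-1/2}|\alpha|^{-1/2})$. With all sums taken over exact solutions in $\A_T^4$, we have
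\begin{align}
\sum_{\text{\rm type II}}g(\alpha_1)\cdots g(\alpha_4)&\ll z^{-3/2}\log T,\label{sII}\\
\sum g(\alpha_1)\cdots g(\alpha_4)&\ll z^{-1}\log T,\label{sall}\\
\sum_{\max n_j>w}g(\alpha_1)\cdots g(\alpha_4)&\ll(zw)^{-1/2}\log T.\label{stail}
\end{align}
\end{lem}

\begin{proof}
We have $\sum_\alpha g(\alpha)^2\ll z^{-1/2}$ and $\sum_{\alpha^2>w}g(\alpha)^2\ll w^{-1/2}$. This disposes of type I in \eqref{sall} and \eqref{stail}.

For type II we may suppose that $|m_1|\le\dots\le|m_4|=m$. Then $|m_3|\ge m/3$, and $m_3$ is determined by the other three. Hence
$$
\sum_{\text{type II}}|\alpha_1\cdots\alpha_4|^{-3/4}
\ll\sum_qq^{-3/2}\sum_{m\le T}m^{-3/2}\Bigl(\sum_{k\le m}k^{-3/4}\Bigr)^2\ll\log T.
$$
A weighted geometric mean of the two bounds defining $g$ gives $g(\alpha)\le z^{-3/8}|\alpha|^{-3/4}$. So \eqref{sII} and \eqref{sall} follow. If $n_4>w$, then $n_3>w/9$, and for $j=3,4$ we use $g(\alpha_j)\ll w^{-3/8}|\alpha_j|^{-3/4}$ instead. Type II therefore contributes $O((zw)^{-3/4}\log T)$ to \eqref{stail}.
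\end{proof}

\section{Proof of Theorem \ref{main}}

Put $z=T/U^2$ and $L=HT^{-1/2}$. Then $T\asymp y^8/z$, and \eqref{hyp} gives $1\ll z\ll y$ and $L\gg zy^{5/2}$. Thus
\begin{equation}\label{kappa}
\kappa:=\frac{zy^{5/2}}L+\Bigl(\frac zy\Bigr)^{1/4}\ll1,\qquad\text{and}\qquad\mathcal E\asymp HT\,\frac\kappa z.
\end{equation}
We cut the Voronoi sum at the points
$$
w=\min\bigl(y,(zy)^{1/2}\bigr)\asymp(zy)^{1/2},\qquad Y=(T/y)^{1/2}\asymp y^{7/2}z^{-1/2}.
$$
For large $T$ we have $4\le w\le y\le Y\le\min(L^2,T^{1/2})$. For $T\le x\le T+H$ write
$$
F(x)=\frac{\Delta(x+U)-\Delta(x)}{x^{1/4}},\qquad D_N(x)=V_N(x+U)-V_N(x),
$$
and set
$$
\I(f)=\frac1{HT}\int_T^{T+H}xf(x)\,dx,\qquad\|f\|_p=\I(|f|^p)^{1/p}.
$$
The integral in the theorem is $HT\,\I(F^4)$. Lemma \ref{vor} includes the bound $\Delta(x)\ll x^{1/2+\eps}$, and $(1+U/x)^{1/4}=1+O(T^{-1/2})$. So the same lemma gives
\begin{equation}\label{FD}
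F=D_T+O(T^{-1/4+\eps}).
\end{equation}

Let $t=\sqrt{x+U}+\sqrt x$, so that $\sqrt{x+U}-\sqrt x=U/t$. By the formula for a difference of two cosines,
$$
D_N(x)=\frac{\sqrt2}\pi\sum_{n\le N}\frac{d(n)}{n^{3/4}}\sin\frac{2\pi U\sqrt n}t\,\cos\Bigl(2\pi t\sqrt n+\frac\pi4\Bigr).
$$
Since $2U/t=Ux^{-1/2}+O(T^{-1/2})$, we have
\begin{equation}\label{DS}
D_N=S_N+O(T^{-1/8+\eps})\qquad(N\le T^{1/2}),
\end{equation}
where
$$
S_N(x)=\frac1{\pi\sqrt2}\sum_{\alpha\in\A_N}a_{\alpha^2}(x)\,e\Bigl(\alpha t+\frac{\sgn\alpha}8\Bigr),\qquad
a_n(x)=\frac{d(n)}{n^{3/4}}\sin\frac{\pi U\sqrt n}{\sqrt x}.
$$
For $n\le T$, with $g$ as in Lemma \ref{sums},
\begin{equation}\label{an}
a_n(x)\ll T^\eps g(\sqrt n),\qquad|a_n(x)|+T|a_n'(x)|\ll T^\eps z^{-1/2}n^{-1/4}.
\end{equation}
The main term of \eqref{first} is $HT\,\I(M)$, where
$$
M(x)=\frac3{2\pi^4}\sum_{\substack{n_j\le y\\ \sqrt{n_1}+\sqrt{n_2}=\sqrt{n_3}+\sqrt{n_4}}}a_{n_1}(x)\cdots a_{n_4}(x).
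$$

\subsection{Evaluation of the integral $\I(S_w^3S_N)$}

We show that
\begin{equation}\label{head}
\I(S_w^3S_N)=\I(M)+O(T^\eps\kappa/z)\qquad(w\le N\le Y).
\end{equation}
With $\sigma=\sum_j\sgn\alpha_j$, we have
$$
S_w^3S_N=\frac1{4\pi^4}\sum_{\A_w^3\times\A_N}a_{n_1}\cdots a_{n_4}\,e(\eta t+\sigma/8).
$$

Consider first the terms with $\eta=0$. We change their range of summation to $\A_y^4$. Both ranges contain $\A_w^4$, so by \eqref{stail} the error is $\ll T^\eps(zw)^{-1/2}\ll T^\eps\kappa/z$. No exact solution has $\sigma=\pm4$. The terms with $\sigma=2$ and $\sigma=-2$ carry the factors $i$ and $-i$, and they cancel on reversing all signs. There are six sign patterns with $\sigma=0$, and together they give exactly $M$.

For each term with $\eta\ne0$ we integrate by parts once, using \eqref{an}, $t'\asymp T^{-1/2}$, $t''\ll T^{-3/2}$ and $H\le T$. This gives
$$
\I\bigl(a_{n_1}\cdots a_{n_4}e(\eta t)\bigr)\ll\frac{T^\eps}{z^2L}\cdot\frac1{(n_1\cdots n_4)^{1/4}|\eta|}.
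$$
We now sum the last fraction. For $n_4\le16w$, the bound \eqref{Q1} shows that $|\eta|\gg w^{-5}$, and that each dyadic range of $|\eta|$ contributes $O(w^{9/2+\eps})$. There are $O(\log w)$ such ranges. For $n_4>16w$ we have $|\eta|\ge\frac14\sqrt{n_4}$, so these terms contribute $O(w^{9/4}Y^{1/4})$. This is $O(w^4)$, because $Y\ll y^{7/2}\ll w^7$. Finally,
$$
\frac{w^{9/2}}{z^2L}\asymp\frac{z^{1/4}y^{9/4}}L\ll\frac{y^{5/2}}L\le\frac\kappa z,
$$
and \eqref{head} is proved. Taking $N=w$ and applying \eqref{sall} to $M$, we also get
\begin{equation}\label{Sw}
\|S_w\|_4^4\ll T^\eps/z.
\end{equation}

\subsection{On the remainders $F-S_Y$ and $F-S_w$}

Let $4\le N\le T$ and $\xi\in\{0,U\}$, and consider a block
$$
B(x)=\sum_n d(n)n^{-3/4}e\bigl(2\sqrt{n(x+\xi)}\bigr),
$$
where $n$ runs over a subinterval of $(N/2,N]$. There are $O(N+N^{3/2}/L)$ pairs $n,n'$ in the block with $|\sqrt n-\sqrt{n'}|\le1/L$. So Lemma \ref{mean} gives
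\begin{equation}\label{B2}
\|B\|_2^2\ll T^\eps(N^{-1/2}+L^{-1}).
\end{equation}
If $N\le L^2$, we apply Lemma \ref{mean} to $B^2$ and use Lemma \ref{types} and \eqref{Q2}. The result is
\begin{equation}\label{B4}
\|B\|_4^4\ll T^\eps N^{-3}\bigl(N^2+Q(N,1/L)\bigr)\ll T^\eps(N^{-1}+N^{1/4}L^{-1/2}).
\end{equation}

The function $D_T-D_Y$ is a combination, with bounded coefficients, of $O(\log T)$ blocks with $Y<N\le T$ and their conjugates. Since $Y\le L^2$, \eqref{B2} yields $\|D_T-D_Y\|_2^2\ll T^\eps Y^{-1/2}$. Also $D_T-D_Y\ll T^{1/4+\eps}Y^{-1/2}$ pointwise, by Lemma \ref{vor}. Therefore
$$
\|D_T-D_Y\|_4^4\ll T^{1/2+\eps}Y^{-3/2}\asymp T^\eps y^{-1}(z/y)^{1/4}\ll T^\eps/y.
$$
The fourth powers of the errors in \eqref{FD} and \eqref{DS} are also $O(T^\eps/y)$. Hence
\begin{equation}\label{far}
\|F-S_Y\|_4^4\ll T^\eps/y\le T^\eps\kappa^4/z.
\end{equation}
Next we split $D_Y-D_w$ into blocks with $w<N\le Y$ and use \eqref{B4}. Together with \eqref{DS} and \eqref{far}, this gives
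\begin{equation}\label{mid}
\|F-S_w\|_4^4\ll T^\eps(w^{-1}+Y^{1/4}L^{-1/2})\ll T^\eps\kappa^2/z.
\end{equation}
The last step holds because
$$
\frac zw\asymp\Bigl(\frac zy\Bigr)^{1/2}\le\kappa^2,\qquad
\frac{zY^{1/4}}{L^{1/2}}\asymp\Bigl(\frac{zy^{5/2}}L\Bigr)^{1/2}\Bigl(\frac zy\Bigr)^{3/8}\le\kappa^{1/2}\kappa^{3/2}.
$$

\subsection{Completion of the proof}

Put $R=F-S_w$. From $F^4=S_w^4+4S_w^3R+O(S_w^2R^2+R^4)$ we obtain
$$
F^4=4S_w^3S_Y-3S_w^4+O\bigl(|S_w|^3|F-S_Y|+S_w^2R^2+R^4\bigr).
$$
Apply $\I$. The first two terms are evaluated by \eqref{head} with $N=Y$ and $N=w$. By H\"older's inequality, \eqref{Sw}, \eqref{far} and \eqref{mid}, the rest is
$$
\ll\|S_w\|_4^3\,\|F-S_Y\|_4+\|S_w\|_4^2\,\|R\|_4^2+\|R\|_4^4\ll T^\eps(\kappa+\kappa^2)/z.
$$
Thus $\I(F^4)=\I(M)+O(T^\eps\kappa/z)$. In view of \eqref{kappa}, this is \eqref{first}.

In the sum defining $M$, the terms with $\{n_1,n_2\}=\{n_3,n_4\}$ add up to $2(\sum_{n\le y}a_n^2)^2-\sum_{n\le y}a_n^4$. All other terms, and also the terms $a_n^4$, come from solutions of type II. So \eqref{sII} gives
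$$
M=\frac3{\pi^4}\Bigl(\sum_{n\le y}a_n^2\Bigr)^2+O(T^\eps z^{-3/2}).
$$
Since $HTz^{-3/2}=HU^2(T/U^2)^{-1/2}$, formula \eqref{second} follows from \eqref{first}. \qed

\end{document}
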